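\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pal}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Theta-functions of spectral curves:\\ a short proof of Dubrovin's formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be the spectral curve of a matrix polynomial $W(z)$. A theorem of
Dubrovin computes the logarithmic derivatives of the theta-function of $C$, at
the point of the Jacobian defined by the eigenvectors, as traces of products of
spectral projectors of $W(z)$. We derive it from Riemann's theorem on the zeros
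of the theta-function by expanding the logarithm of a single determinant. The
proof invokes no integrable hierarchy, no dual eigenvector bundle and none of
Fay's identities.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{W}
W(z)=B^0z^m+B^1z^{m-1}+\dots+B^m,\qquad B^0=\diag(b_1,\dots,b_n),
\end{equation}
be a polynomial with complex $n\times n$ matrix coefficients, where the numbers
$b_1,\dots,b_n$ are distinct. Suppose that the affine curve
\begin{equation}\label{curve}
R(z,w):=\det\bigl(w\cdot\mathbf 1-W(z)\bigr)=0
\end{equation}
is smooth and irreducible, and that its compactification $C$ has genus $g>0$.
The function $z$ has $n$ simple poles $\infty_1,\dots,\infty_n$ on $C$, numbered
so that $w/z^m=b_a$ at $\infty_a$. Their sum is denoted by $D_\infty$.

Fix a canonical homology basis $a_k$, $b_k$ and holomorphic differentials
$\omega_1,\dots,\omega_g$ with $\oint_{a_j}\omega_k=2\pi i\,\delta_{jk}$. Put
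$B_{jk}=\oint_{b_j}\omega_k$ and
\[
\theta(\bu)=\sum_{\mathbf n\in\ZZ^g}
\exp\Bigl(\tfrac12\langle\mathbf n,B\mathbf n\rangle+\langle\mathbf n,\bu\rangle\Bigr).
\]
We write $E(P,Q)$ for the prime form and $\Delta$ for the Riemann divisor. A
divisor of degree zero in the argument of $\theta$ stands for its Abel--Jacobi
image.

Let $\psi(P)$ be the meromorphic column vector on $C$ determined by
\begin{equation}\label{psi}
W(z)\,\psi(P)=w\,\psi(P),\qquad \psi^1(P)+\dots+\psi^n(P)=1,\qquad P=(z,w).
\end{equation}
Its divisor of poles $D_0=-\sum_P\bigl(\min_i\ord_P\psi^i\bigr)P$ represents the
line bundle of eigenvectors; rescaling $\psi$ would replace $D_0$ by an
equivalent divisor. We shall see that $\deg D_0=g+n-1$, so that
\begin{equation}\label{u0}
\bu_0=D_0-D_\infty-\Delta
\end{equation}
is a point of the Jacobian. Finally, for $P=(z,w)\in C$ put
\begin{equation}\label{Pi}
\Pi(P)=\frac{\Phi(P)}{R_w(z,w)},\qquad
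\Phi(P)=\left.\frac{R(z,\lambda)-R(z,w)}{\lambda-w}\right|_{\lambda=W(z)},
\end{equation}
the last fraction being a polynomial in $\lambda$.

\begin{main}[Dubrovin \cite{Dub}]
One has $\theta(\bu_0)\ne0$. For points $Q_j=(z_j,w_j)$ of $C$,
\begin{equation}\label{F2}
\frac{\theta(Q_1-Q_2-\bu_0)\,\theta(Q_1-Q_2+\bu_0)}{\theta^2(\bu_0)\,E(Q_1,Q_2)^2}
=\frac{\tr\,[\Pi(Q_1)\Pi(Q_2)]}{(z_1-z_2)^2}\,dz_1\,dz_2,
\end{equation}
and, for every $N\ge3$,
\begin{multline}\label{F3}
\sum_{k_1,\dots,k_N=1}^g
\frac{\pal^N\log\theta(\bu_0)}{\pal u_{k_1}\cdots\pal u_{k_N}}\,
\omega_{k_1}(Q_1)\cdots\omega_{k_N}(Q_N)\\
=\frac{(-1)^{N+1}}{N}\sum_{s\in S_N}
\frac{\tr\,[\Pi(Q_{s_1})\cdots\Pi(Q_{s_N})]\;dz_1\cdots dz_N}
{(z_{s_1}-z_{s_2})\cdots(z_{s_{N-1}}-z_{s_N})(z_{s_N}-z_{s_1})}.
\end{multline}
Both are identities of meromorphic multi-differentials.
\end{main}

The aim of this note is a short proof of this theorem. The argument also shows
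that the formulae remain true whenever \eqref{u0} makes sense, whatever the
ramification at infinity.

\begin{prop}\label{ext}
Let $W(z)$ be any $n\times n$ matrix of rational functions with irreducible
characteristic polynomial. Let $C$ be the compact Riemann surface of
\eqref{curve}, of genus $g>0$, and $D_\infty$ the divisor of poles of $z$. If
$\deg D_0=g+n-1$, then the conclusions of the Main Theorem hold.
\end{prop}

We close the introduction with the earlier work and the idea of the proof. In
\cite{Dub} the matrix $W(z)$ is taken as initial datum for the $n$-wave
hierarchy, and the tau-function of the solution is computed twice: by
Baker--Akhiezer functions and by the matrix resolvent method of \cite{BDY}. The
same scheme is used for curves totally ramified at infinity in \cite{Dub2} and,
recently, by Zhou \cite{Zhou}.

A shorter proof can be assembled from two other known results. First, the
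pairing of left and right eigenvectors, divided by the difference of the
spectral parameters, is a Cauchy or Szeg\H o kernel; see Bertola and Gekhtman
\cite{BG} and Borot and Eynard \cite{BE}. In this way \cite{BG} already treats
the bi-differential \eqref{F2}, and Bertola \cite{Ber} rewrites the right side of
\eqref{F3} as a sum of cyclic products of Cauchy kernels, referring to \cite{Dub}
for the link with $\theta$. Second, such sums of Szeg\H o kernels are logarithmic
derivatives of $\theta$. This is a confluent case of Fay's determinantal identity
\cite{Fay}, recorded for instance in \cite[\S2.3]{ABDKS}.

That route is the closest to ours. We borrow from it the functions \eqref{f}
below, their determinant, and the passage to cycles by a logarithm. The
simplification is that \emph{neither of the two results is needed}. For $N\ge3$
the derivative $\pal_1\cdots\pal_N\log$ ignores every factor that depends on
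fewer than $N$ points. So it suffices to know the determinant as a function of
\emph{one} point, up to an unknown constant, and Riemann's theorem gives this at
once. Left eigenvectors enter only as $N$ constant row vectors. There is no dual
divisor, no study of $\Pi$ at branch points or at infinity, no reconstruction of
$W(z)$ from spectral data, and no induction on $N$. The two lemmas we use are
classical in substance (see \cite{BNR} for the first and \cite{Kri} for the
second), and both are proved below.

\section{Constructions and proofs}

For a divisor $A$ let $\LL(A)$ be the space of meromorphic functions $f$ with
$(f)+A\ge0$, and let $l(A)=\dim\LL(A)$. Put $D=D_0-D_\infty$. Besides the
Riemann--Roch theorem we use two textbook facts from \cite[Chapters I, II]{Fay}.

\medskip\noindent
\emph{Riemann's theorem.} If $\deg A=g-1$, then $\theta(A-\Delta)=0$ exactly when
$l(A)>0$. If $\deg A=g$ and $P\mapsto\theta(A-P-\Delta)$ is not identically zero,
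then its divisor of zeros is the only effective divisor equivalent to $A$.

\medskip\noindent
\emph{The prime form.} $E(P,Q)=-E(Q,P)$ is a holomorphic form of weight
$-\frac12$ in each variable on the universal cover of $C$. It vanishes, simply,
just when $P$ and $Q$ lie over the same point of $C$, and in a local coordinate
$\zeta$ it behaves like $\zeta(P)-\zeta(Q)$ near the diagonal. The function
$P\mapsto E(Q,P)/E(Q',P)$ is unchanged along $a_k$ and is multiplied by
$\exp\int_{Q'}^Q\omega_k$ along $b_k$.

\subsection{Eigenvectors, divisors and functions with one extra pole}

\begin{lemma}\label{degree}
$\deg D=g-1$ and $l(D)=0$. Hence $\theta(\bu_0)\neq0$.
\end{lemma}

\begin{proof}
At $z=\infty$ the matrix $z^{-m}W(z)$ equals $B^0$, whose eigenvalues are simple.
So $\psi$ is regular at $\infty_a$, and $\psi(\infty_a)$ is the $a$-th coordinate
vector.

Let $I$ be the set of functions $v(z)\psi(P)$, where $v$ is a row vector of
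polynomials. Since $w\,v\psi=(vW)\psi$, this is the fractional ideal of
$\CC[z,w]/(R)$ generated by $\psi^1,\dots,\psi^n$. By smoothness that ring is a
Dedekind domain, so a fractional ideal is determined by its orders at the points
of the affine curve. Thus $I$ consists of \emph{all} meromorphic functions $f$
with $(f)+D_0\ge0$ on the affine curve.

If $v\ne0$ has degree $d$, the values of $z^{-d}v\psi$ at
$\infty_1,\dots,\infty_n$ are the entries of the leading coefficient of $v$, and
these are not all zero. Therefore $v\mapsto v\psi$ is an isomorphism from the
space of rows of degree at most $k$ onto $\LL(D_0+kD_\infty)$, and
\[
l(D_0+kD_\infty)=n(k+1),\qquad k\ge-1.
\]
For large $k$, Riemann--Roch gives $\deg D_0=g+n-1$. For $k=-1$ we get $l(D)=0$,
and Riemann's theorem gives $\theta(\bu_0)\ne0$.
\end{proof}

It is enough to prove \eqref{F2} and \eqref{F3} on a dense set. So fix
$Q_1,\dots,Q_N$ such that the $z_j$ are finite and distinct, each $W(z_j)$ has
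$n$ distinct eigenvalues, and no point of $D_0$ lies over any $z_j$. Near each
$Q_j$ we use $z$ as the coordinate and trivialize differentials and
half-differentials by $dz$ and $\sqrt{dz}$.

The polynomial in $\lambda$ in \eqref{Pi}, taken at $P=Q_j$, equals
$R_w(z_j,w_j)$ at $\lambda=w_j$ and vanishes at the other eigenvalues of
$W(z_j)$. Hence $\Pi(Q_j)$ is the spectral projector for $w_j$. That is,
$\Pi(Q_j)=\psi(Q_j)\phi_j$, where the row $\phi_j$ satisfies $\phi_j\psi(Q_j)=1$
and annihilates $\psi$ at the other $n-1$ points over $z_j$. Define
\begin{equation}\label{f}
f_j(P)=\frac{\phi_j\,\psi(P)}{z_j-z(P)}.
\end{equation}
The poles of the numerator are bounded by $D_0$. The denominator has poles at
$D_\infty$, and its zeros other than $Q_j$ are cancelled by the numerator. So
\begin{equation}\label{pole}
f_j\in\LL(D+Q_j),\qquad f_j(P)=\frac1{z_j-z(P)}+O(1)\quad\text{as }P\to Q_j.
\end{equation}
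Put $K_{jk}=f_j(Q_k)=\phi_j\psi(Q_k)/(z_j-z_k)$ for $j\neq k$, and $K_{jj}=0$.
As $\Pi(Q_j)=\psi(Q_j)\phi_j$, for $N\ge2$ and $s\in S_N$ we have
\begin{equation}\label{cycle}
K_{s_1s_2}K_{s_2s_3}\cdots K_{s_Ns_1}
=\frac{\tr\,[\Pi(Q_{s_1})\cdots\Pi(Q_{s_N})]}
{(z_{s_1}-z_{s_2})(z_{s_2}-z_{s_3})\cdots(z_{s_N}-z_{s_1})}.
\end{equation}

\subsection{Quotients of theta-functions. Proof of eq.~\eqref{F2}}

Fix a representative of $\bu_0$ in $\CC^g$ and lifts to the universal cover of
the points that occur. For a divisor $X=\sum n_pp$ of degree one put
\[
\sigma_X(P)=\frac{\theta(\bu_0+X-P)}{\prod_pE(p,P)^{n_p}}.
\]

\begin{lemma}\label{quot}
Let $X$, $Y$ have degree one, with $\sigma_X\not\equiv0$ and
$\sigma_Y\not\equiv0$. If $f\in\LL(D+X)$ and $h\in\LL(D+Y)$ are non-zero, then
$f/h=c\,\sigma_X/\sigma_Y$ for some constant $c\ne0$.
\end{lemma}

\begin{proof}
The divisor $(f)+D+X$ is effective and equivalent to $D+X$. By Riemann's theorem
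it is the divisor of zeros of $\theta(\bu_0+X-P)$. Thus $(\sigma_X)=(f)+D$, and
likewise $(\sigma_Y)=(h)+D$. So $f/h$ and $\sigma_X/\sigma_Y$ have the same
divisor. The latter is single-valued on $C$. Indeed, nothing changes along $a_k$,
while along $b_k$ the quotient of theta-functions is multiplied by
$\exp\int_Y^X\omega_k$ and the quotient of prime forms by the inverse factor.
\end{proof}

Take $N=2$ and write $\sigma_j=\sigma_{Q_j}$. Near $Q_j$ we have
$\sigma_j(P)\sim\theta(\bu_0)/(z_j-z(P))$, so the lemma applies and gives
$f_1\sigma_2=c\,f_2\sigma_1$. Comparing the residues at $Q_2$ and at $Q_1$, we
find
\[
K_{12}\,\theta(\bu_0)=c\,\sigma_1(Q_2),\qquad
\sigma_2(Q_1)=c\,K_{21}\,\theta(\bu_0).
\]
Hence
\[
K_{12}K_{21}=\frac{\sigma_1(Q_2)\,\sigma_2(Q_1)}{\theta^2(\bu_0)}
=-\frac{\theta(\bu_0+Q_1-Q_2)\,\theta(\bu_0+Q_2-Q_1)}{\theta^2(\bu_0)\,E(Q_1,Q_2)^2}.
\]
By \eqref{cycle} the left side is $-\tr\,[\Pi(Q_1)\Pi(Q_2)]/(z_1-z_2)^2$. Since
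$\theta$ is even, this is \eqref{F2}. \qed

\subsection{A determinant and its logarithm. Proof of eq.~\eqref{F3}}

Let $N\ge3$. Let $P_k$ vary near $Q_k$, with coordinate $x_k=z_k-z(P_k)$, and
write $\pal_k=\pal/\pal x_k$. We compute $\pal_1\cdots\pal_N\log G$ at $x=0$ in
two ways, where
\[
G=\det\left(\frac{f_j(P_k)}{f_k(P_k)}\right)_{1\le j,k\le N}.
\]

\emph{In terms of $W(z)$.} By \eqref{pole} the $(j,k)$ entry is
$\delta_{jk}+K_{jk}x_k+O(x_k^2)$. So $G$ is holomorphic near $x=0$, with
$G(0)=1$. Terms divisible by some $x_k^2$ do not affect the coefficient of
$x_1\cdots x_N$ in $\log G$. We may therefore read it from
\[
\log\det(\mathbf 1+K\hat x)=\sum_{r\ge1}\frac{(-1)^{r+1}}r\tr\,(K\hat x)^r,
\qquad \hat x=\diag(x_1,\dots,x_N).
\]
Only $r=N$ contributes, and
\begin{equation}\label{first}
\pal_1\cdots\pal_N\log G\,\big|_{x=0}
=\frac{(-1)^{N+1}}N\sum_{s\in S_N}K_{s_1s_2}K_{s_2s_3}\cdots K_{s_Ns_1}.
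\end{equation}
By \eqref{cycle} this is the right side of \eqref{F3}.

\emph{In terms of $\theta$.} Fix small non-zero $x_2,\dots,x_N$ and let $P_1$ run
over the whole curve. The function $f(P_1)=f_1(P_1)\,G$ is a linear combination
of $f_1(P_1),\dots,f_N(P_1)$, so it lies in $\LL(D+Q_1+\dots+Q_N)$. It vanishes
at $P_1=P_2,\dots,P_N$, where two columns become proportional. These points are
distinct and differ from the $Q_j$ and from the points of $D$. Hence
\[
f\in\LL(D+X),\qquad X=Q_1+\sum_{k=2}^N(Q_k-P_k).
\]
Moreover $f\not\equiv0$ because $G$ is close to $1$ for $P_1$ near $Q_1$, and
$\sigma_X\not\equiv0$ because $\theta(\bu_0+X-Q_1)$ is close to $\theta(\bu_0)$.
Lemma~\ref{quot} with $h=f_1$ and $Y=Q_1$ gives
\begin{equation}\label{G}
G=c(x_2,\dots,x_N)\,
\frac{\theta\bigl(\bu_0+\sum_{k=1}^N(Q_k-P_k)\bigr)}{\theta(\bu_0+Q_1-P_1)}
\prod_{k=2}^N\frac{E(P_k,P_1)}{E(Q_k,P_1)}.
\end{equation}
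Return to $P_1$ near $Q_1$ and apply $\pal_1\log$. The unknown factor $c$
disappears:
\[
\pal_1\log G=\pal_1\log\theta\Bigl(\bu_0+\sum_{k=1}^N(Q_k-P_k)\Bigr)
+r_1(x_1)+\sum_{k=2}^Nr_k(x_1,x_k).
\]
Here all terms are holomorphic near $x=0$, so the equality persists when some of
$x_2,\dots,x_N$ vanish. Since $N\ge3$, the operator $\pal_2\cdots\pal_N$
annihilates each of $r_1,\dots,r_N$. Therefore
\begin{equation}\label{second}
\pal_1\cdots\pal_N\log G
=\pal_1\cdots\pal_N\log\theta\Bigl(\bu_0+\sum_{k=1}^N(Q_k-P_k)\Bigr).
\end{equation}
The $i$-th component of $Q_k-P_k$ is $\int_{P_k}^{Q_k}\omega_i$. It depends on
$x_k$ alone and has derivative $\omega_i(Q_k)/dz_k$ at $x_k=0$. So at $x=0$ the
right side of \eqref{second} is the left side of \eqref{F3}. Comparison with
\eqref{first} completes the proof of the Main Theorem. \qed

\subsection{Proof of Proposition~\ref{ext}}

The normalization \eqref{psi} is still possible, because the eigenvectors over a
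generic $z$ span $\CC^n$. The form \eqref{W} of the matrix and the smoothness of
\eqref{curve} were used only in Lemma~\ref{degree}. Now $\deg D=g-1$ is assumed,
so we only have to show that $l(D)=0$.

Let $\eta$ be a meromorphic differential with $(\eta)\ge D$. For all but finitely
many $Q_1$ the function $f_1$ is defined and satisfies \eqref{pole}. Then
$f_1\eta$ has at most one pole, a simple one at $Q_1$. By the residue theorem
$\eta(Q_1)=0$. Hence $\eta=0$, and Riemann--Roch gives $l(D)=\deg D-g+1=0$. \qed

\section{Example}

The following case checks the signs against a classical formula. For
$W=\left(\begin{smallmatrix}a&b\\ c&-a\end{smallmatrix}\right)$ we have
$\Pi=(w+W)/2w$, and for $N=3$ the right side of \eqref{F3} is
\begin{equation}\label{ex}
\frac{\det\bigl(a(z_j),\,b(z_j),\,c(z_j)\bigr)_{j=1,2,3}}
{(z_1-z_2)(z_2-z_3)(z_3-z_1)}\,\frac{dz_1\,dz_2\,dz_3}{4\,w_1w_2w_3}.
\end{equation}
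Take the elliptic curve $w^2=F(z)=z^3-\frac14g_2z-\frac14g_3$, uniformized by
$z=\wp(t)$, $w=\frac12\wp'(t)$. For a point $(p,q)$ on it put
\[
a=q,\qquad b=z-p,\qquad c=\frac{F(z)-q^2}{z-p}.
\]
The eigenvector $\bigl(1,(w-q)/(z-p)\bigr)^T$ has two simple poles, at infinity
and at $(p,-q)$. So Proposition~\ref{ext} applies, with $D\sim(p,-q)-\infty$. The
first fraction in \eqref{ex} equals $q$, and \eqref{ex} becomes
$2q\,dt_1dt_2dt_3$.

On the other hand, let $t_0$ be the parameter of $(p,-q)$. Up to the exponential
of a quadratic polynomial in $t_0$, the value $\theta(\bu_0)$ is the Weierstrass
sigma-function of $t_0$. Its third logarithmic derivative is $-\wp'(t_0)=2q$, in
agreement with \eqref{F3}.

\end{document}
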